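\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the parameters of uniformly packed codes with distance $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider completely regular codes with covering radius $2$ and code distance at least $4$
in Hamming graphs $H(n,q)$, where $q$ is a prime power, and in Doob graphs.
No linearity is assumed. Using the integrality of the spectral projections of the quotient matrix,
we prove that the parameters of every such code belong to the list found for linear codes
by Calderbank, Tzanakis, Wolfskill and others.
This solves the existence problem in $H(n,q)$ for all $n$ and all prime powers $q$,
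except for the single graph $H(430,4)$.
\end{abstract}

\section{Introduction}

A coloring of the vertices of a graph is perfect if the color of a vertex determines how many
neighbours of each color it has. A code is completely regular if coloring each vertex by its distance
from the code gives a perfect coloring. Perfect codes are the basic examples.
Many others are described in the survey \cite{BRZ}, and some small open parameters are discussed in \cite{KroCR}.

The completely regular codes closest to the perfect ones are the uniformly packed codes.
They were introduced by Semakov, Zinoviev and Zaitsev \cite{SZZ}, and in the present generality by
Goethals and van Tilborg \cite{GvT}. A code with packing radius $e$ and covering radius $e+1$ is uniformly packed
if, for every vertex $v$ at distance $e$ or $e+1$ from the code, the number of codewords at distance $e+1$ from $v$
depends only on which of the two cases occurs.
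Van Tilborg \cite{vT} proved that there are no nontrivial codes of this kind for $e\ge4$.
For $e=1$, on the contrary, the linear examples are the duals of the projective two-weight codes.
These are plentiful \cite{CK}, and only special classes of them have been classified (see e.g.\ \cite{BZZ}).

One classical class consists of the codes with $e=1$ and code distance $4$.
Its linear members correspond to caps with two hyperplane intersection numbers,
and to linear representations of the partial quadrangles of Cameron \cite{Cam}.
Calderbank \cite{Cal} reduced the determination of their parameters to the equation $X^2=4q^{a/2}+4q+1$,
which was solved in \cite{Beu,BCHMW,TW86,TW87}.
The outcome is a list of three infinite families and four sporadic parameter sets, counting the $2$-perfect codes as well.
Codes are known for all of them except one, with $q=4$ and $n=430$.

This classification does not apply to unrestricted codes.
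For a linear code over a field of characteristic $p$, two facts are available from the start:
the cardinality is a power of $q$, and, by a theorem of Delsarte \cite{Del72},
the two dual weights are consecutive multiples of a power of $p$.
A nonlinear code has neither a dual code nor a coset graph.
Nonlinearity can also produce new parameters: the Preparata codes and the Hadamard $(12,24,6)$ code are uniformly packed,
and no linear code has the length, cardinality and distance of any of them.

To our knowledge, the unrestricted problem has been solved only in two extreme cases.
Let $\mu/2$ be the number of codewords nearest to a vertex at distance $2$ from the code, so that $2\le\mu\le n$.
The case $\mu=2$ is that of $2$-perfect codes, which were classified over prime power alphabets
by van Lint, Tiet\"av\"ainen, Zinoviev and Leontiev (see \cite[Ch.~6]{MWS}).
The case $\mu=n$ is that of extended $1$-perfect codes.
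It was settled by Bespalov \cite{Bes} for $q=3,4$ and for Doob graphs, and by Vorob'ev \cite{Vor} for all prime powers.

Here we treat all values of $\mu$ and show that nonlinear codes add nothing to the linear list
(Theorem~\ref{t:main}). Thus, for every prime power $q$ and every $n$ with $(n,q)\ne(430,4)$,
we determine whether $H(n,q)$ contains such a code, and with which parameters.
We do not decide the remaining case.
The key idea comes from \cite{Bes}: the part of a color class that lies in one eigenspace
can be computed from the quotient matrix, while its denominators can involve only the primes dividing $q$.
In \cite{Bes} this is applied to the squared norm of that part. We apply it to the individual values,
and this recovers Delsarte's theorem for our codes without linearity.
An elementary argument then replaces the missing information on the cardinality and leads to Calderbank's equation.

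Section~\ref{s:prelim} contains the definitions and the quoted results.
In Section~\ref{s:cond}, we derive divisibility conditions for completely regular codes over an arbitrary alphabet.
In Section~\ref{s:dual}, we use them to find the form of the dual distances (Theorem~\ref{t:dual}).
In Section~\ref{s:nonexist}, we solve the resulting system in integers and give the list of parameters.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is either the Hamming graph $H(n,q)$ or the Doob graph $D(m,n-2m)$,
that is, the Cartesian product of $m\ge1$ Shrikhande graphs and $n-2m$ copies of $K_4$.
In the second case we put $q=4$.
In both cases $G$ is distance-regular with the intersection array of $H(n,q)$,
and we need only the following consequences of this (see \cite{Del73} and \cite[Section~9.2]{BCN}).

The graph $G$ has $q^n$ vertices, diameter $n$ and degree $k=n(q-1)$.
Two adjacent vertices have $q-2$ common neighbours, and two vertices at distance $2$ have two.
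The eigenvalues of the adjacency matrix $M$ are $\theta_x=k-qx$, $x=0,\ldots,n$.
The orthogonal projection $E_x$ onto the eigenspace of $\theta_x$ has the entries
\begin{equation}\label{e:kraw}
(E_x)_{v,v'}=q^{-n}K_x(d(v,v')),
\end{equation}
where $K_x(i)=\sum_{l}(-1)^l(q-1)^{x-l}\binom{i}{l}\binom{n-i}{x-l}$.
In particular, all $K_x(i)$ are integers, and $K_0(i)=1$.

A map $f$ from the vertices of $G$ onto a set of colors is a \emph{perfect coloring}
with \emph{quotient matrix} $S=(s_{i,i'})$ if each vertex of color $i$ has $s_{i,i'}$ neighbours of color $i'$.
Equivalently, $MF=FS$, where the columns of $F$ are the characteristic functions $f_i$ of the color classes.

A \emph{code} is a set $C$ of at least two vertices. Its \emph{code distance} is the least distance between two of them.
Let $C_i$ be the set of vertices at distance $i$ from $C$.
The largest $i$ with $C_i\neq\emptyset$ is the \emph{covering radius} $\rho$.
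The code is \emph{completely regular} if $C_0,\ldots,C_\rho$ are the color classes of a perfect coloring.
Its quotient matrix is then tridiagonal with positive entries next to the diagonal,
so it has $\rho+1$ distinct eigenvalues. These are eigenvalues of $G$ and include $k$.
We write them as $\theta_{x_0},\ldots,\theta_{x_\rho}$, where $0=x_0<x_1<\dots<x_\rho$,
and call $x_1,\ldots,x_\rho$ the \emph{dual distances} of $C$.
For a linear code they are the nonzero weights of the dual code. We also put $c_i=s_{i,i-1}$.

For brevity, a \emph{UP code} is a completely regular code with covering radius $2$ and code distance at least $4$.
Such a code can exist only if $n\ge4$.
The next lemma shows that the UP codes are exactly the uniformly packed codes with distance $4$ and the $2$-perfect codes.
It is standard; compare \cite[Theorem~2]{Bes}.

\begin{lemma}\label{l:matrix}
Let $C$ be a code in $G$ with covering radius $2$ and code distance at least $4$.
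Then $C$ is completely regular if and only if all vertices of $C_2$ have the same number $\mu/2$ of codewords at distance $2$.
In this case the quotient matrix is
\begin{equation}\label{e:S}
S=\begin{pmatrix}
0 & n(q-1) & 0\\
1 & q-2 & (n-1)(q-1)\\
0 & \mu & n(q-1)-\mu
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
All neighbours of a codeword lie in $C_1$. A vertex $v\in C_1$ is adjacent to exactly one codeword $c$.
If $v'\in C_1$ is adjacent to $v$, then the codeword adjacent to $v'$ is within distance $3$ of $c$, so it equals $c$.
Hence the neighbours of $v$ in $C_1$ are the $q-2$ common neighbours of $v$ and $c$. This gives the first two rows.

Now let $v\in C_2$. Each neighbour of $v$ in $C_1$ is adjacent to exactly one codeword, which is at distance $2$ from $v$.
Each codeword at distance $2$ from $v$ arises in this way from exactly two neighbours of $v$.
So $v$ has twice as many neighbours in $C_1$ as codewords at distance $2$.
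\end{proof}

We quote one result from number theory. It is elementary for $q=2$.
It is due to Beukers for $q=4$, to Bremner, Calderbank, Hanlon, Morton and Wolfskill for $q=3$,
and to Tzanakis and Wolfskill for $q\ge5$.

\begin{lemma}[\cite{Beu,BCHMW,TW86,TW87}]\label{l:TW}
Let $q$ be a prime power, and let $a\ge3$ and $X$ be integers such that $X^2=4q^{a/2}+4q+1$.
Then $a=4$, or $(q,a)$ is one of $(3,6)$, $(4,3)$, $(4,7)$.
\end{lemma}

\section{A divisibility condition for completely regular codes}\label{s:cond}

In this section $q\ge2$ is arbitrary.

\begin{theorem}\label{t:proj}
Let $f$ be a perfect coloring of $G$ with quotient matrix $S$. Then $S$ is diagonalizable.
Let $\Pi_x$ be the projection onto its eigenspace for $\theta_x$ along the other eigenspaces.
Then for all colors $i,i'$ and every vertex $v$ of color $i$,
\begin{equation}\label{e:proj}
q^n(\Pi_x)_{i,i'}=\sum_{v':\,f(v')=i'}K_x(d(v,v')).
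\end{equation}
In particular, $q^n\Pi_x$ is an integer matrix.
\end{theorem}

\begin{proof}
From $MF=FS$ we get $\phi(M)F=F\phi(S)$ for every polynomial $\phi$.
The columns of $F$ are independent, so $\prod_{x=0}^n(S-\theta_xI)=0$ and $S$ is diagonalizable.
Choose $\phi$ equal to $1$ at $\theta_x$ and to $0$ at the other eigenvalues of $G$.
Then $\phi(M)=E_x$ and $\phi(S)=\Pi_x$, so $E_xF=F\Pi_x$.
Comparing the entries in position $(v,i')$ and using \eqref{e:kraw}, we obtain \eqref{e:proj}.
\end{proof}

\begin{remark}
We have $\|E_xf_i\|^2=|f^{-1}(i)|\,(\Pi_x)_{i,i}$, and \cite[Theorem~1]{Bes} says that
$q^n$ times this number is an integer when $q\le4$. So Theorem~\ref{t:proj} is an entrywise form of that condition.
It can also be read off from the integrality of the weight distributions of a perfect coloring \cite{KroW},
one of which is used in \cite{Vor}. Its advantage for us is that the entries off the diagonal are very simple.
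\end{remark}

\begin{corollary}\label{c:div}
Let $C$ be a completely regular code in $G$ with covering radius $\rho\ge1$.
\begin{enumerate}
\item For every $i\in\{0,\ldots,\rho\}$, the product $\prod_{l\ne i}(x_l-x_i)$ divides $c_1\cdots c_\rho\,q^{n-\rho}$.
For $i=0$ the quotient is $|C|$.
\item If $\rho=2$, then $x_2-x_1$ divides $c_1q^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) We have
\[
\prod_{l\ne i}(S-\theta_{x_l}I)=q^\rho\prod_{l\ne i}(x_l-x_i)\cdot\Pi_{x_i}.
\]
As $S$ is tridiagonal, the entry of the left side in position $(\rho,0)$ is $c_1\cdots c_\rho$.
Now apply Theorem~\ref{t:proj}, and note that $q^n(\Pi_0)_{\rho,0}=|C|$ by \eqref{e:proj}.

2) Here $S-\theta_{x_2}I=qx_2\Pi_0+q(x_2-x_1)\Pi_{x_1}$, and all rows of $\Pi_0$ are equal by \eqref{e:proj}.
Subtracting the entry in position $(2,0)$ from that in position $(1,0)$ gives
\[
c_1=q(x_2-x_1)\bigl((\Pi_{x_1})_{1,0}-(\Pi_{x_1})_{2,0}\bigr).
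\]
It remains to multiply by $q^{n-1}$.
\end{proof}

The case $i=0$ of the first part is the usual sphere-packing condition.
A code with distance at least $3$ has $c_1=1$, so we obtain the following.

\begin{corollary}\label{c:pp}
Let $q$ be a power of a prime $p$, and let $C$ be a completely regular code in $G$ with covering radius $2$
and code distance at least $3$. Then $x_2-x_1$ is a power of $p$,
and every divisor of $x_1x_2$ that is coprime to $p$ divides $c_2$.
\end{corollary}

\section{The dual distances are consecutive multiples of a prime power}\label{s:dual}

From now on $q$ is a power of a prime $p$, and $C$ is a UP code in $G$ with quotient matrix \eqref{e:S}.

\begin{theorem}\label{t:dual}
There are a power $u>1$ of $p$ and integers $z\ge1$, $j\ge0$ such that
\[
x_1=zu,\qquad x_2=(z+1)u,
\]
and the numbers $t=z+j$ and $N=qu$ satisfy
\begin{gather}
(n-1)(q-1)=t(N-t),\qquad \mu=N+q-2t,\label{e:nmu}\\
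t(t+1)=q+jN.\label{e:t}
\end{gather}
Moreover, write $z(z+1)=Py$, where $P\ge1$ is a power of $p$ and $p\nmid y$.
Then $\mu=\nu y$ for a positive integer $\nu$, and
\begin{equation}\label{e:key}
(j-1)(j-q)=y\,(P-j\nu).
\end{equation}
\end{theorem}

\begin{proof}
Let $r=\theta_{x_1}$ and $s=\theta_{x_2}$. The trace and the determinant of \eqref{e:S} give
$r+s=q-2-\mu$ and $rs=\mu-k$. Hence $(r+1)(s+1)=-(n-1)(q-1)<0$.
Put $t=r+1$, $u=x_2-x_1$ and $N=qu=r-s$. Then $t\ge1$, both equalities \eqref{e:nmu} hold, and
\begin{equation}\label{e:x1}
qx_1=k-r=tN-(t^2+t-q).
\end{equation}
So $q$ divides $t(t+1)$. Since $q$ is a prime power,
\begin{equation}\label{e:cong}
t\equiv0\text{ or }-1\pmod q,\qquad \mu\equiv0\text{ or }2\pmod q.
\end{equation}
By Corollary~\ref{c:pp}, $u$ is a power of $p$.
If $u=1$, then $0<\mu=2(q-t)$ forces $t=q-1$, and \eqref{e:nmu} gives $n=2$, which is impossible. So $u>1$.

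Let $h=\gcd(x_1,u)$, and write $x_1=hz$, $u=hg$. Then $\gcd(z,g)=1$ and $x_2=h(z+g)$.
Put $j=tg-z$. By \eqref{e:x1},
\begin{equation}\label{e:j}
t^2+t-q=jqh,
\end{equation}
and $j\ge0$ because $t(t+1)$ is a positive multiple of $q$.
From \eqref{e:nmu} and \eqref{e:j} we get $gj\mu=g^2(t^2+t-q)+gjq-2tgj$.
Comparing this with $z(z+g)=(tg-j)(tg-j+g)$, we find
\begin{equation}\label{e:id}
z(z+g)=gj\mu+(j-g)(j-gq).
\end{equation}

Suppose that $g>1$. Then $j\ge1$, since otherwise $g$ would divide $z$.
Also $p\mid g$, so $z(z+g)$ is coprime to $p$, and it divides $\mu$ by Corollary~\ref{c:pp}.
Thus $\mu\ge z(z+g)\ge3$, and \eqref{e:cong} implies $\mu\ge q$. Now \eqref{e:id} yields
\begin{align*}
z(z+g)-\mu&\ge(gj-1)q+(j-g)(j-gq)\\
&=(j^2-gj+g^2)+\bigl(g^2(q-1)-q\bigr)>0,
\end{align*}
a contradiction.

So $g=1$, $h=u$ and $t=z+j$, and \eqref{e:j} becomes \eqref{e:t}.
The number $y$ divides $\mu$ by Corollary~\ref{c:pp}, and \eqref{e:id} becomes \eqref{e:key}.
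\end{proof}

For a linear code, $q^n/|C|=N^2P/\nu$ is a power of $q$, so $\nu$ is a power of $p$.
In general we have no such information on $\nu$.

\section{The non-existence of codes with new parameters}\label{s:nonexist}

We keep the notation of Theorem~\ref{t:dual} and split the analysis according to the sign of $(j-1)(j-q)$.
Note that $P$ divides one of $z$, $z+1$, so $y$ is a multiple of the other.

\begin{proposition}\label{p:small}
\begin{enumerate}
\item If $j=0$, then $q=2$ and $n=\mu$ is a power of $2$.
\item If $1<j<q$, then $q$ is even and $n=\mu=q+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) By \eqref{e:t}, the prime power $q$ equals $t(t+1)$. So $t=1$ and $q=2$, and \eqref{e:nmu} gives $n=\mu=N$.

2) Here $q\ge3$. By \eqref{e:key}, $z\le y\le(j-1)(q-j)\le(q-1)^2/4$, so
\[
t+1=z+j+1\le\frac{(q-1)^2}{4}+q<q(q-1).
\]
By \eqref{e:cong}, either $t=bq$ or $t+1=bq$, where $1\le b\le q-2$.
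Put $\delta=1$ in the first case and $\delta=-1$ in the second. Then \eqref{e:t} reads
\begin{equation}\label{e:b}
b(bq+\delta)=1+ju.
\end{equation}
If $q\mid u$, then $\delta b\equiv1\pmod q$, so $\delta=b=1$ and $ju=q$. This contradicts $j>1$.
Hence $u\mid q$, and \eqref{e:b} shows that $u$ divides $b-\delta$. If $b\ge2$, then $u\le b+1$ and
\[
b(bq+\delta)\ge b^2q-b\ge(b+1)q\ge uq>1+ju,
\]
contrary to \eqref{e:b}. So $b=1$.

Suppose that $\delta=1$. Then $t=q$, $ju=q$ and $\mu=q(u-1)$. As $j>1$, we have $p\mid j$.
So $z+1=j(u-1)+1$ is coprime to $p$, and it divides $\mu$ by Corollary~\ref{c:pp}.
Therefore it divides $u-1$, which is positive and smaller than $z+1$. This is impossible.

Thus $\delta=-1$ and $u\mid2$. So $u=2$, $q$ is even, $t=q-1$ and $N=2q$. By \eqref{e:nmu}, $n=\mu=q+2$.
\end{proof}

\begin{proposition}\label{p:large}
The case $j>q$ does not occur.
\end{proposition}

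\begin{proof}
Assume $j>q$. By \eqref{e:key}, the integer $\kappa=P-j\nu$ is positive.
If $P\mid z$, write $z=Pw$ and put $\varepsilon=1$. Otherwise write $z+1=Pw$ and put $\varepsilon=-1$.
In both cases $y=w(Pw+\varepsilon)$ and $2z=2Pw+\varepsilon-1$, and \eqref{e:key} becomes
\begin{equation}\label{e:star}
(j-1)(j-q)=\kappa w(Pw+\varepsilon).
\end{equation}
The right side is at least $\kappa w^2(P-1)\ge\kappa w^2\nu j$. Therefore
\begin{equation}\label{e:ineq}
j-q>\kappa\nu w^2.
\end{equation}
By \eqref{e:nmu}, $N=\nu y+2z+2j-q$, that is,
\begin{equation}\label{e:R}
N=P(\nu w^2+2w)+R,\qquad\text{where } R=2j-q-1+\varepsilon(\nu w+1).
\end{equation}
Inequality \eqref{e:ineq} gives $\nu w+1\le j-q$, so $0<R<3j$. In particular, $N>P$.
Both $N$ and $P$ are powers of $p$, so $P\mid N$, and hence $R=\gamma P$ for a positive integer $\gamma$.
Since $\gamma\nu j<\gamma P<3j$, we have $\gamma\nu\le2$.

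\emph{Case $\gamma\nu=1$.} The equality $R=P=j+\kappa$ means that
\[
j-q=\kappa+1-\varepsilon(w+1).
\]
By \eqref{e:ineq}, $\varepsilon=-1$ and $(w^2-1)\kappa<w+2$. So $w=1$ or $(w,\kappa)=(2,1)$.
Also $N=P(w+1)^2$ by \eqref{e:R}.
If $w=1$, then $p=2$, while $P=j+\kappa=2\kappa+q+3$ is odd and greater than $1$.
If $(w,\kappa)=(2,1)$, then $j-q=5$ and $j=P-1$, so \eqref{e:star} reads $5(P-2)=2(2P-1)$.
This gives $P=8$ and $N=72$, which is not a prime power. Both possibilities are contradictory.

\emph{Case $\gamma\nu=2$.} The equality $R=\gamma P=2j+\gamma\kappa$ means that
$\varepsilon(\nu w+1)=\gamma\kappa+q+1$. So $\varepsilon=1$, and the number $W=\nu w$ equals $\gamma\kappa+q$.
Multiplying \eqref{e:star} by $\nu^2$ and substituting $j\nu=P-\kappa$, we get
\[
(P-\kappa-\nu)(P-\kappa-q\nu)=\kappa W(PW+\nu).
\]
Both factors on the left lie between $0$ and $P$, so $P>\kappa W^2\ge(\kappa+q)^2$.
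Since $\kappa\nu W=2\kappa^2+\kappa\nu q$, the same equation can be written as
\begin{equation}\label{e:last}
P\bigl(P-\kappa W^2-2\kappa-(q+1)\nu\bigr)=\kappa^2-\kappa\nu-q\nu^2.
\end{equation}
As $\nu\le2$, the right side is less than $\kappa^2$ and is at least $-(4q+1)\ge-(q+1)^2$.
Its absolute value is thus less than $P$, so both sides of \eqref{e:last} vanish.
From $\kappa(\kappa-\nu)=q\nu^2$ and $\nu\le2$ we see that $\nu\mid\kappa$,
and that $q=\frac\kappa\nu\bigl(\frac\kappa\nu-1\bigr)$ is a product of two consecutive integers.
Hence $q=2$, $\kappa=2\nu$ and $W=6$. The left side of \eqref{e:last} now gives $P=79\nu$, which is not a power of $2$.
\end{proof}

The two remaining values of $j$ lead to the equation that Calderbank \cite{Cal} obtained for linear codes.

\begin{proposition}\label{p:rest}
If $j\in\{1,q\}$, then $(n,\mu)=(q^2+1,\,q^2-q)$, or $(q,n,\mu)$ is one of
\[
(3,56,20),\quad(4,6,6),\quad(4,430,110),\quad(3,11,2),\quad(4,78,14).
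\]
\end{proposition}

\begin{proof}
The number $Q=jN$ is a power of $p$ greater than $q$, and $t(t+1)=q+Q$ by \eqref{e:t}.
Modulo $q-1$ we have $Q\equiv N$, and \eqref{e:nmu} and \eqref{e:t} give
\[
t(N-t)\equiv0,\qquad t^2+t\equiv N+1.
\]
Adding these congruences, we get $t(N+1)\equiv N+1$. Therefore
\[
Q^2-1\equiv(N+1)(N-t)+(N+1)(t-1)\equiv t(N+1)(N-t)\equiv0.
\]
A power of $p$ that is congruent to $1$ modulo $q-1$ is a power of $q$.
So $Q^2=q^a$ with $a\ge3$, and $(2t+1)^2=4q^{a/2}+4q+1$.
By Lemma~\ref{l:TW}, the triple $(q,Q,t)$ is one of
\[
(q,q^2,q),\quad(3,27,5),\quad(4,8,3),\quad(4,128,11).
\]
If $j=1$, then $N=Q$, and \eqref{e:nmu} gives $(n,\mu)=(q^2+1,q^2-q)$, $(56,20)$, $(6,6)$, $(430,110)$, respectively.
If $j=q$, then $t=z+q>q$, which leaves the second and the fourth triples.
They give $N=9$ and $N=32$, whence $(n,\mu)=(11,2)$ and $(78,14)$.
\end{proof}

We can now collect the results.

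\begin{theorem}\label{t:main}
Let $q$ be a prime power.
\begin{enumerate}
\item Every completely regular code in $H(n,q)$ with covering radius $2$ and code distance at least $4$
has the parameters in one of the rows of the following table.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|l}
$q$ & $n$ & $\mu$ & $x_1,\ x_2$ & $|C|$ & linear example\\ \hline
$2$ & $2^l$, $l\ge2$ & $n$ & $n/2,\ n$ & $2^{n-l-1}$ & extended Hamming code\\
$2^l$, $l\ge2$ & $q+2$ & $q+2$ & $q,\ q+2$ & $q^{n-3}$ & hyperoval in $PG(2,q)$\\
any & $q^2+1$ & $q^2-q$ & $q^2-q,\ q^2$ & $q^{n-4}$ & ovoid in $PG(3,q)$\\
$3$ & $11$ & $2$ & $6,\ 9$ & $3^{6}$ & Golay code\\
$3$ & $56$ & $20$ & $36,\ 45$ & $3^{50}$ & Hill cap in $PG(5,3)$\\
$4$ & $78$ & $14$ & $56,\ 64$ & $4^{72}$ & Hill cap in $PG(5,4)$\\
$4$ & $430$ & $110$ & $320,\ 352$ & $4^{423}$ & ---
\end{tabular}
\end{center}
\item If $(n,q)\ne(430,4)$, then $H(n,q)$ contains such a code if and only if $(n,q)$ occurs in the table.
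\item Every such code in a Doob graph of diameter $n$ has the parameters of one of the rows with $q=4$.
In particular, $n\in\{6,17,78,430\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{p:small}, \ref{p:large} and \ref{p:rest} cover all $j\ge0$.
They give the values of $q$, $n$ and $\mu$ for both Hamming and Doob graphs.
The dual distances are then determined by \eqref{e:S}, and $|C|=\mu q^{n-2}/(x_1x_2)$ by Corollary~\ref{c:div}.
This proves the first and the third statements.

For the second, consider the examples in the first six rows. Where a point set is named,
we take the code whose parity-check matrix has these points as columns.
Each of these codes has distance at least $4$, and its dual has exactly the two nonzero weights $x_1$, $x_2$ (see \cite{CK}).
A linear code with these properties is completely regular with covering radius $2$ \cite{Del73,GvT}.
\end{proof}

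\begin{corollary}
If $q$ is a prime power, then the cardinality of every uniformly packed code with distance $4$ in $H(n,q)$ is a power of $q$.
If moreover $q\ge5$, then $n=q^2+1$, or $q$ is even and $n=q+2$.
\end{corollary}

\begin{remark}
The proof does not use the earlier theorems on $2$-perfect and extended $1$-perfect codes;
for prime power alphabets they correspond to the rows with $\mu=2$ and $\mu=n$.
We leave undecided the existence of a code with the parameters of the last row,
and we do not determine which Doob graphs of diameter $17$, $78$ or $430$ contain UP codes.
If $q$ is not a prime power, Corollary~\ref{c:div} remains valid, but Sections~\ref{s:dual} and~\ref{s:nonexist} do not apply.
For such alphabets the problem is open already when $\mu=2$; see \cite{Ben}.
\end{remark}

\end{document}
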